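\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{claim}[theo]{Claim}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}

\title{Remarks on two theorems of Voisin}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\setcounter{section}{-1}

\begin{abstract}
We first give an elementary proof of Voisin's theorem on hyper-K\"ahler manifolds with $b_3\neq0$. The main point is that Cramer's rule, applied to the cup-product on $H^3$, produces a Clifford module. We then use this module to pass directly from Markman's theorem on the Abel-Jacobi map to the algebraicity of the Kuga-Satake correspondence for varieties of generalized Kummer type.
\end{abstract}

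\section{Introduction}

The purpose of this note is to simplify the proofs of the results of Voisin's paper \cite{voisin}. Let $X$ be a hyper-K\"ahler manifold of dimension $2n\geq4$, that is, a simply connected compact K\"ahler manifold whose holomorphic $2$-forms are the multiples of a symplectic form. Let $q$ be the Beauville-Bogomolov form on $H^2(X,\Q)$, and let $Q\in H^4(X,\Q)$ be the image under cup-product of the inverse form $q^{-1}\in{\rm Sym}^2H^2(X,\Q)$. Since $H^{3,0}(X)=0$, the intermediate Jacobian $J^3(X)$ is an abelian variety if $X$ is projective. We put
$$k=\Big\lfloor\frac{b_2(X)-1}{2}\Big\rfloor .$$
Our main goal is the following theorem, which extends results obtained by O'Grady \cite{ogrady} for manifolds of generalized Kummer type.

\begin{theo}[Voisin \cite{voisin}]\label{main}
Assume that $b_3(X)\neq0$.

(1) The O'Grady map
$$\textstyle\bigwedge^2H^3(X,\Q)\rightarrow H^{4n-2}(X,\Q),\qquad \alpha\wedge\beta\mapsto Q^{n-2}\alpha\beta,$$
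is surjective.

(2) If $X$ is projective, then $J^3(X)$ contains, up to isogeny, a simple factor of the Kuga-Satake variety of $H^2(X,\Q)_{\rm tr}$.

(3) We have $b_3(X)\geq2^k$, and $b_3(X)\geq2^{k+1}$ if $4$ divides $b_2(X)$.
\end{theo}

In \cite{voisin}, statement (1) is proved by deforming $X$ until the Mumford-Tate group of $H^2$ is maximal, and decomposing ${\rm Sym}^{2n-3}H^2$ under the orthogonal group. Statements (2) and (3) are then deduced from Charles' universality theorem for the Kuga-Satake construction \cite{charles}. A second approach to the odd cohomology starts from the structure theorem of Looijenga-Lunts \cite{ll} and Verbitsky \cite{verbitsky} for the Lie algebra generated by the Lefschetz operators and their duals. It is used in \cite{ffz} to relate the odd cohomology to the Kuga-Satake variety. It is also used in \cite[Section 3]{fwwz}, where an analysis of highest weights shows that $2^k$ divides $b_3$ for sixfolds with $b_2\geq19$.

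The proof given here needs no Mumford-Tate group, no universality theorem and no Lie algebra. Its geometric ingredients are the local Torelli theorem and the hard Lefschetz theorem. Let us describe it. Write $b_3(X)=2m$, and for $x\in H^2(X,\C)$ consider the $2m\times2m$ matrix of the form
\begin{equation}\label{eqphi}
\phi_x(\alpha,\beta)=\int_XQ^{n-2}x\,\alpha\beta
\end{equation}
on $H^3(X,\C)$. Its entries are linear in $x$. It is invertible when $x$ is a K\"ahler class, and it has rank at most $m$ when $x$ is the class of a symplectic form. This forces its determinant to be a nonzero multiple of $q^m$, and its cofactors to be divisible by $q^{m-1}$. By Cramer's rule,
$$\psi_x=q(x)\,\phi_x^{-1}\quad\text{is again linear in }x.$$
Thus $H^3\oplus(H^3)^*$ is a module over the Clifford algebra of $q$. Statement (1) is read off from the determinant, and (2) and (3) from the module structure. The bound of \cite{voisin} on $b_{2n-1}(X)$ is obtained in the same way (Theorem \ref{betti}).

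Several of these ideas come from earlier work. Combining hard Lefschetz with the vanishing of $H^{3,0}$ is the starting point of \cite{voisin}. Our way of proving divisibility by $q$ is the usual one for the Fujiki relations \cite{fujiki}. The pair $(\phi,\psi)$ is a matrix factorization in the sense of Eisenbud \cite{eisenbud}, and the relation between matrix factorizations of quadrics and Clifford modules is classical, see \cite{beh}. For manifolds of generalized Kummer type, the description of $H^3$ in terms of spinors is due to O'Grady \cite{ogrady} and Markman \cite{markman}.

The last section concerns the other result of \cite{voisin}.

\begin{theo}[Voisin \cite{voisin}]\label{ks}
If $X$ is projective and of generalized Kummer deformation type, its Kuga-Satake correspondence is induced by an algebraic cycle.
\end{theo}

As in \cite{voisin}, the cycles come from Markman's theorem on the Abel-Jacobi map (Theorem \ref{markman} below), which we do not reprove, and we keep Voisin's idea of multiplying Markman's cycle by itself. The other inputs of her proof, namely O'Grady's description of the Kuga-Satake variety and the algebraicity of the class $Q$, are no longer needed. The argument is the same for all Picard numbers.

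\section{Consequences of the hard Lefschetz theorem}

We write $V=H^2(X,\Q)$ and $b=b_2(X)$, and we denote by $(\,,\,)$ the bilinear form with $(x,x)=q(x)$. Throughout the paper, $q$ may be replaced by any positive rational multiple. We use the following basic facts from \cite{beauville}. The form $q$ is invariant under deformation, has signature $(3,b-3)$, and is positive on K\"ahler classes. The class $\sigma$ of a symplectic form satisfies
$$q(\sigma)=0,\qquad(\sigma,\bar\sigma)>0,\qquad H^{1,1}(X)=\langle\sigma,\bar\sigma\rangle^\perp .$$
In particular $Q$ has type $(2,2)$ on every deformation of $X$. Finally, by the local Torelli theorem, the classes of the symplectic forms on the small deformations of $X$ fill a nonempty open subset $\Omega$ of the cone $\{q=0\}\subset V_\C$. Whenever a point $\sigma\in\Omega$ is given, Hodge types refer to the corresponding deformation.

\begin{lemm}\label{div}
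Let $P$ be a polynomial on $V_\C$. If $t^r$ divides $P(\sigma+t\bar\sigma)$ for every $\sigma\in\Omega$, then $q^r$ divides $P$.
\end{lemm}

\begin{proof}
We may assume $P\neq0$, and write $P=q^sR$ with $R$ not divisible by $q$. As $q$ has rank at least $3$, it is irreducible, and $\Omega$ is Zariski dense in $\{q=0\}$. Hence $R(\sigma)\neq0$ for some $\sigma\in\Omega$. Since $q(\sigma+t\bar\sigma)=2t(\sigma,\bar\sigma)$, the polynomial $P(\sigma+t\bar\sigma)$ vanishes to order exactly $s$ at $t=0$. So $s\geq r$.
\end{proof}

\subsection{Degree $3$: the O'Grady map}

Let $H=H^3(X,\Q)$, of dimension $2m>0$. We regard the form (\ref{eqphi}) as a linear map $\phi_x:H\rightarrow H^*$, and we first compare it with the Lefschetz pairing.

\begin{prop}\label{fujiki}
There is a rational number $c>0$ such that
\begin{equation}\label{eqfujiki}
\int_Xx^{2n-3}\alpha\beta=c\,q(x)^{n-2}\phi_x(\alpha,\beta)
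\end{equation}
for all $x\in V_\C$ and $\alpha,\beta\in H$.
\end{prop}

\begin{proof}
Let $P(x)$ be the left hand side and let $\sigma\in\Omega$. Since $H^{0,3}=0$, the Hodge components of $\sigma^{2n-3-j}\bar\sigma^j\alpha\beta$ have antiholomorphic degree at most $2j+4$. The integral of this class is therefore zero for $j<n-2$. By Lemma \ref{div}, we get $P=q^{n-2}\lambda$, and $\lambda$ is a linear form for degree reasons.

To find $\lambda$, choose an orthogonal basis $(v_i)$ of $V$, with coordinates $x_i$. Then $Q=\sum v_i^2/q(v_i)$, and the Laplacian $\Delta=\sum q(v_i)^{-1}\partial^2/\partial x_i^2$ satisfies
$$\Delta(x^j)=j(j-1)\,Q\,x^{j-2},\qquad\Delta(q^j\lambda)=2j(2j+b)\,q^{j-1}\lambda .$$
Applying $\Delta^{n-2}$ to the equality $P=q^{n-2}\lambda$ gives
\[(2n-3)!\,\phi_x(\alpha,\beta)=\lambda(x)\prod_{j=1}^{n-2}2j(2j+b).\qedhere\]
\end{proof}

The next proposition is the key step. Determinants are computed in a basis of $H$ and its dual basis.

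\begin{prop}\label{cramer}
We have $\det\phi_x=a\,q(x)^m$ with $a\in\Q^*$. Moreover, there are maps $\psi_x:H^*\rightarrow H$, depending linearly on $x\in V$, such that
\begin{equation}\label{eqmf}
\psi_x\phi_x=q(x)\,{\rm Id}_H,\qquad\phi_x\psi_x=q(x)\,{\rm Id}_{H^*}.
\end{equation}
\end{prop}

\begin{proof}
Let $\sigma\in\Omega$. For $\alpha\in H^{2,1}$, the class $Q^{n-2}\sigma\alpha$ lies in $H^{2n,2n-3}$, which is dual to $H^{0,3}=0$. Hence
\begin{equation}\label{eqker}
\phi_\sigma(H^{2,1})=0 .
\end{equation}
In a basis adapted to $H_\C=H^{2,1}\oplus H^{1,2}$, the matrix $\phi_{\sigma+t\bar\sigma}$ thus has $m$ columns divisible by $t$. So its determinant is divisible by $t^m$, and its minors of size $2m-1$ are divisible by $t^{m-1}$. These two properties do not depend on the basis. By Lemma \ref{div}, the determinant and the adjugate matrix of $\phi_x$ can be written
$$\det\phi_x=a\,q(x)^m,\qquad{\rm adj}\,\phi_x=q(x)^{m-1}L_x,$$
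where $a$ and the entries of $L_x$ are polynomials with rational coefficients. Comparing degrees, $a$ is constant and $L_x$ is linear in $x$. By (\ref{eqfujiki}) and the hard Lefschetz theorem, $\phi_x$ is invertible when $x$ is a K\"ahler class, so $a\neq0$. Cramer's rule gives (\ref{eqmf}) with $\psi_x=a^{-1}L_x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(1)]
By Poincar\'e duality, the transpose of the O'Grady map is $x\mapsto\phi_x$, and we have to show that it is injective. If $\phi_x=0$, the formula for the determinant gives $q(y+tx)^m=q(y)^m$ for all $y$ and $t$. Differentiating at $t=0$, we find that $(x,y)\,q(y)^{m-1}$ vanishes identically in $y$. Hence $x=0$.
\end{proof}

\subsection{Degree $2n-1$}

\begin{prop}\label{middle}
Assume that $b_{2n-3}(X)=0$ and $b_{2n-1}(X)=2m>0$. Then Proposition \ref{cramer} holds for $H=H^{2n-1}(X,\Q)$ and $\phi_x(\alpha,\beta)=\int_Xx\,\alpha\beta$.
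\end{prop}

\begin{proof}
Let $\sigma\in\Omega$. We begin with an observation from \cite{voisin}. For $j>0$, the $j$-th power of the symplectic form is an isomorphism from the bundle of holomorphic $(n-j)$-forms to that of holomorphic $(n+j)$-forms, so that
$$H^{n+j,n-1-j}=\sigma^jH^{n-j,n-1-j}\subset\sigma\,H^{2n-3}(X,\C)=0 .$$
By Hodge symmetry, $H_\C=H^{n,n-1}\oplus H^{n-1,n}$. Now $\sigma H^{n,n-1}$ is contained in $H^{n+2,n-1}$, which is dual to $H^{n-2,n+1}=0$. Thus $\phi_\sigma$ vanishes on a subspace of dimension $m$. On the other hand, $\phi_x$ is invertible for $x$ K\"ahler, by hard Lefschetz. These are the only two facts used in the proof of Proposition \ref{cramer}.
\end{proof}

\section{The Clifford module and applications}\label{seccl}

For a nondegenerate subspace $T\subset V$, let $C(T)=C^+(T)\oplus C^-(T)$ be its Clifford algebra, generated by $T$ with the relations $x^2=q(x)$. It is a semisimple subalgebra of $C(V)$. The identities (\ref{eqmf}) say that the formula
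$$x\cdot(\alpha,\xi)=(\psi_x\xi,\ \phi_x\alpha)$$
makes $M=H\oplus H^*$ a $\mathbb{Z}/2$-graded $C(V)$-module. In particular, $H=H^3(X,\Q)$ is a $C^+(V)$-module.

Suppose that $X$ is projective, with ample class $l$, and let $T$ be either $H^2(X,\Q)_{\rm tr}$ or the primitive cohomology $l^\perp$. We recall the Kuga-Satake construction \cite{ks}, \cite{geemen}. Rescale the symplectic form of $X$ so that $\sigma=e_1+ie_2$, with $e_1,e_2\in T_\R$ orthonormal. The element $e=e_1e_2\in C^+(T)_\R$ has square $-1$. Every finite-dimensional left $C^+(T)$-module therefore carries a Hodge structure of weight $1$, whose $(1,0)$-part is the $i$-eigenspace of $e$, and all $C^+(T)$-linear maps are morphisms of Hodge structures. For the module $C^+(T)$ itself this Hodge structure is polarizable. The Kuga-Satake variety is the abelian variety defined up to isogeny by
$$H^1(KS(T),\Q)=C^+(T).$$

Let $J=J^3(X)$ and let $\widehat J$ be its dual. Omitting Tate twists, we have $H^3(X,\Q)=H_1(J,\Q)=H^1(\widehat J,\Q)$, with $H^{1,0}(\widehat J)=H^{2,1}(X)$.

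\begin{lemm}\label{hodge}
The Hodge structure defined by $e$ on $H$ is that of $H^1(\widehat J,\Q)$.
\end{lemm}

\begin{proof}
In the Clifford algebra, $\bar\sigma\sigma=(e_1-ie_2)(e_1+ie_2)=2(1+ie)$. By (\ref{eqker}), this element annihilates $H^{2,1}(X)$. So $e$ acts by $i$ on $H^{2,1}(X)$ and, being real, by $-i$ on $H^{1,2}(X)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(2)]
Choose $0\neq\alpha\in H$. By Lemma \ref{hodge}, the map
$$C^+(T)\rightarrow H,\qquad\gamma\mapsto\gamma\cdot\alpha,$$
is a nonzero morphism of Hodge structures. A multiple of it comes from a nonzero homomorphism $\widehat J\rightarrow KS(T)$. Since $J$ is isogenous to $\widehat J$, Poincar\'e's reducibility theorem shows that $J$ and $KS(T)$ have a simple isogeny factor in common.
\end{proof}

\subsection{Bounds on the Betti numbers}

Here $X$ need not be projective. The following statement contains Theorem \ref{main}(3) and the bound of \cite{voisin} in degree $2n-1$.

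\begin{theo}\label{betti}
The number $b_3(X)$ is divisible by $2^k$, and by $2^{k+1}$ if $4$ divides $b_2(X)$. If $b_{2n-3}(X)=0$, the same is true of $b_{2n-1}(X)$.
\end{theo}

\begin{proof}
Let $H$ be the cohomology group in question, which we may assume nonzero. By Proposition \ref{cramer} or \ref{middle}, $H_\C$ is a module over $C^+(V)_\C$. This algebra is the matrix algebra $M_{2^k}(\C)$ if $b$ is odd, and the product of two copies of it if $b$ is even \cite[\S20.1]{fh}. So all its modules have dimension divisible by $2^k$.

Suppose that $4$ divides $b$. Let $z$ be the product of the vectors of an orthogonal basis of $V_\R$ on which $q$ takes the values $\pm1$. Then $z$ is central in $C^+(V)_\R$, and
$$z^2=(-1)^{b(b-1)/2}(-1)^{b-3}=-1 .$$
The two eigenspaces of $z$ in $H_\C$ are complex conjugate submodules. They have the same dimension, which is a multiple of $2^k$.
\end{proof}

A sixfold with nonzero odd cohomology has $b_3\neq0$, or else $b_3=0$ and $b_5\neq0$. We thus also recover the inequality $b_{\rm odd}\geq2^k$ proved for such sixfolds in \cite{voisin}.

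\section{Construction of the Kuga-Satake cycle}

We return to a projective $X$ with $H=H^3(X,\Q)\neq0$, and keep the notation $l,T,M,J$ of Section \ref{seccl}. The map $\phi_l$ is an isomorphism of Hodge structures from $H=H^1(\widehat J,\Q)$ to $H^*=H^1(J,\Q)$, because $q(l)\neq0$ and $Q^{n-2}l$ is a Hodge class. It is also $C^+(T)$-linear, because $l$ anticommutes with $T$. By Lemma \ref{hodge}, the Hodge structure defined by $e$ on $M$ is therefore that of $H^1(\widehat J\times J,\Q)$.

\begin{lemm}\label{regular}
Let $r=\dim T$. The left $C(T)$-modules $M^{\oplus2^r}$ and $C(T)^{\oplus2b_3(X)}$ are isomorphic.
\end{lemm}

\begin{proof}
Over a semisimple $\Q$-algebra, a finite-dimensional module is determined by its trace function. Let $v_1,\ldots,v_r$ be an orthogonal basis of $T$. The monomials $v_{i_1}\cdots v_{i_s}$, $i_1<\cdots<i_s$, form a basis of $C(T)$. For $s>0$, such a monomial has trace zero on every graded module. Indeed, it exchanges the two graded pieces if $s$ is odd, and it anticommutes with the invertible element $v_{i_1}$ if $s$ is even. Our two modules are graded and have the same dimension, so their traces agree.
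\end{proof}

\begin{rema}
As $C^+(T)$-modules, $M\cong H^{\oplus2}$ and $C(T)\cong C^+(T)^{\oplus2}$. Hence $J^{2^{r-1}}$ is isogenous to $KS(T)^{b_3(X)}$, which makes Theorem \ref{main}(2) more precise. For $X$ of generalized Kummer type and $T=l^\perp$, we have $r=6$ and $b_3(X)=8$, and we find O'Grady's isogeny between $KS(T)$ and $J^4$ \cite{ogrady}.
\end{rema}

Fix $v_0\in T$ with $q(v_0)\neq0$, and let $A=KS(T)$. The Kuga-Satake correspondence is the map
$$\kappa:T\rightarrow{\rm End}\,H^1(A,\Q),\qquad\kappa_v(\gamma)=v\gamma v_0 .$$
More generally, let $B,B'$ be abelian varieties and consider a family of maps
$$u_v\in{\rm Hom}(H^1(B,\Q),H^1(B',\Q))=H^1(\widehat B,\Q)\otimes H^1(B',\Q)$$
depending linearly on $v\in T$. We call this family \emph{algebraic} if there is a cycle $\Gamma\in{\rm CH}^{2n}(X\times\widehat B\times B')_\Q$, whose class has K\"unneth type $(4n-2,1,1)$, such that $[\Gamma]_*v=u_v$ for all $v\in T$. Linear combinations of algebraic families are algebraic. So are their compositions, on either side, with fixed morphisms of polarizable Hodge structures of weight $1$, since these morphisms are rational multiples of pull-backs by homomorphisms of abelian varieties.

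Theorem \ref{ks} asserts that $\kappa$ is algebraic. Pulling back by a polarization $A\rightarrow\widehat A$ then gives a cycle on $X\times A\times A$, and restricting to the diagonal gives the cycle on $X\times A$ considered in \cite{voisin}. One can also make $[\Gamma]_*$ vanish on $T^\perp$. Indeed, $T^\perp$ consists of divisor classes, so its contribution to $[\Gamma]$ is a sum of products of a Hodge class in $H^{4n-2}(X,\Q)$ and a Hodge class of degree $2$. These are algebraic by the Lefschetz theorems, and can be subtracted.

We will use the following result.

\begin{theo}[Markman \cite{markman}]\label{markman}
Let $X$ be projective of generalized Kummer deformation type, of dimension $2n\geq4$. Then every point of $J^3(X)$ is the Abel-Jacobi image of a homologically trivial cycle of codimension $2$.
\end{theo}

\begin{proof}[Proof of Theorem \ref{ks}]
Let $(\alpha_i)$ be a basis of $H$ and $(\alpha_i^*)$ the dual basis of $H^1(J,\Q)$. By a standard argument, Theorem \ref{markman} provides a cycle $\mathcal Z\in{\rm CH}^2(J\times X)_\Q$ with
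$$[\mathcal Z]=\sum_i\alpha_i^*\otimes\alpha_i .$$
Let us recall it. The homologically trivial cycles form countably many families with smooth connected projective bases, so one of these bases $S$ maps onto $J$. The corresponding cycle on $S\times X$ induces a surjection $H_1(S,\Q)\rightarrow H$, and this remains true when $S$ is cut down to a curve by general hyperplane sections. The surjection has a section which is a morphism of Hodge structures, hence is given by a $\Q$-divisor on $J\times S$ with class in $H^1(J,\Q)\otimes H^1(S,\Q)$. We take for $\mathcal Z$ the composition of the two correspondences.

\begin{claim}
The family $\phi_v:H\rightarrow H^*$, $v\in T$, is algebraic.
\end{claim}

\begin{proof}
Let $\mathcal Z_1,\mathcal Z_2$ be the two pull-backs of $\mathcal Z$ to $X\times J\times J$, and put $\Gamma=\mathcal Z_1\cdot\mathcal Z_2\cdot{\rm pr}_X^*l^{2n-4}$. Its class has K\"unneth type $(4n-2,1,1)$, and
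$$[\Gamma]_*v=-\sum_{i,j}\Big(\int_Xl^{2n-4}v\,\alpha_i\alpha_j\Big)\,\alpha_i^*\otimes\alpha_j^* .$$
Now differentiate (\ref{eqfujiki}) at $x=l$ in the direction $v$. As $(l,v)=0$, we get
$$(2n-3)\int_Xl^{2n-4}v\,\alpha\beta=c\,q(l)^{n-2}\phi_v(\alpha,\beta).$$
So a rational multiple of $\Gamma$ induces $v\mapsto\phi_v$.
\end{proof}

The Clifford relation $vl+lv=0$ gives $\psi_v=-q(l)\,\phi_l^{-1}\phi_v\phi_l^{-1}$ for $v\in T$, so the family $\psi_v$ is algebraic too. Hence multiplication by $v$ on $M$, and on any direct sum of copies of $M$, is an algebraic family. By Lemma \ref{regular}, $C(T)$ is a direct summand of such a sum. The inclusion and the projection are $C(T)$-linear, hence are morphisms of Hodge structures. It follows that left multiplication by $v$ on $C(T)$ is an algebraic family. We obtain $\kappa_v$ by composing it with the inclusion $C^+(T)\subset C(T)$ and with the map $C(T)\rightarrow C^+(T)$ sending $\gamma$ to the even part of $\gamma v_0$. Both maps are $C^+(T)$-linear, so $\kappa$ is algebraic.
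\end{proof}

\begin{thebibliography}{99}
\bibitem{beauville} A. Beauville. Vari\'et\'es k\"ahleriennes dont la premi\`ere classe de Chern est nulle. J. Differential Geom. 18 (1983), 755--782.
\bibitem{beh} R.-O. Buchweitz, D. Eisenbud, J. Herzog. Cohen-Macaulay modules on quadrics. In \emph{Singularities, representation of algebras, and vector bundles}, Lecture Notes in Math. 1273, Springer (1987), 58--116.
\bibitem{charles} F. Charles. Two results on the Hodge structure of complex tori. Math. Z. 300 (2022).
\bibitem{eisenbud} D. Eisenbud. Homological algebra on a complete intersection, with an application to group representations. Trans. Amer. Math. Soc. 260 (1980), 35--64.
\bibitem{ffz} S. Floccari, L. Fu, Z. Zhang. On the motive of O'Grady's ten-dimensional hyper-K\"ahler varieties. Commun. Contemp. Math. 23 (2021).
\bibitem{fwwz} J. Fu, B. Wang, S. Wang, Z. Zheng. A sharp bound for the second Betti number of hyperk\"ahler sixfolds. arXiv:2610.15803.
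\bibitem{fujiki} A. Fujiki. On the de Rham cohomology group of a compact K\"ahler symplectic manifold. Adv. Stud. Pure Math. 10 (1987), 105--165.
\bibitem{fh} W. Fulton, J. Harris. \emph{Representation theory. A first course}. Graduate Texts in Math. 129, Springer (1991).
\bibitem{geemen} B. van Geemen. Kuga-Satake varieties and the Hodge conjecture. In \emph{The arithmetic and geometry of algebraic cycles}, Kluwer (2000). arXiv:math/9903146.
\bibitem{ks} M. Kuga, I. Satake. Abelian varieties attached to polarized $K_3$-surfaces. Math. Ann. 169 (1967), 239--242.
\bibitem{ll} E. Looijenga, V. Lunts. A Lie algebra attached to a projective variety. Invent. Math. 129 (1997), 361--412.
\bibitem{markman} E. Markman. The monodromy of generalized Kummer varieties and algebraic cycles on their intermediate Jacobians. J. Eur. Math. Soc. 25 (2023), 231--321. arXiv:1805.11574.
\bibitem{ogrady} K. O'Grady. Compact tori associated to hyperk\"ahler manifolds of Kummer type. Int. Math. Res. Not. (2021), 12356--12419. arXiv:1805.12075.
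\bibitem{verbitsky} M. Verbitsky. Cohomology of compact hyperk\"ahler manifolds and its applications. Geom. Funct. Anal. 6 (1996), 601--611.
\bibitem{voisin} C. Voisin. Footnotes to papers of O'Grady and Markman. Math. Z. 300 (2022), 3405--3416. arXiv:2106.06979.
\end{thebibliography}

\end{document}
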